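\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\lead}{\mathrm{lead}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ee}{\mathrm{e}}

\title{Distribution-Free Testing for Linear-Invariant Properties on $\mathbb{F}_p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

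\begin{abstract}
Under the uniform distribution, every linear-invariant property that is inherited by subspaces can be tested with a constant number of queries. In \emph{distribution-free testing}, distance is measured instead by an unknown distribution, from which the tester can only draw samples. Halevy and Kushilevitz showed that low-degree polynomials remain testable in this model.

We prove that polynomials account for essentially all examples. Consider a nontrivial hereditary property of Boolean functions on $\F_2^n$ with a prescribed value at the origin. It is distribution-free testable with a constant number of queries if and only if every member agrees with a polynomial of bounded degree outside a bounded number of points. In this case $O(1/\eps)$ queries and one-sided error suffice. In every other case $\Omega(\sqrt n)$ queries are needed, even with adaptivity and two-sided error. The same dichotomy holds over every prime field and finite alphabet for hereditary properties with $2^{o(p^n)}$ members.

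The lower bound uses Ramsey theory, and the tester uses a well-quasi-ordering theorem for polynomials. The two are joined by a structure theorem for hereditary families, which we prove by higher-order Fourier analysis.
\end{abstract}

\noindent{\sc Keywords:} property testing, distribution-free testing, higher-order Fourier analysis.

\tableofcontents

\section{Introduction}

The linearity test of Blum, Luby, and Rubinfeld~\cite{BLR}, and the low-degree tests that followed it~\cite{RS,AKKLR}, work for properties that do not depend on a choice of basis. Kaufman and Sudan~\cite{KS} singled out this invariance, and asked which invariant properties are testable. For the uniform distribution there are now very general answers. Bhattacharyya, Grigorescu, and Shapira~\cite{BGS} conjectured that every linear-invariant property which is inherited by subspaces is testable. After progress by Bhattacharyya et al.~\cite{BFHHL}, this was proved by Tidor and Zhao~\cite{TiZh}. Yoshida~\cite{Yoshida} characterized the affine-invariant properties that are testable with two-sided error.

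Goldreich, Goldwasser, and Ron~\cite{GGR} also defined testing with respect to an arbitrary unknown distribution, as in PAC learning. Here much less is known. Halevy and Kushilevitz~\cite{HK} gave a sufficient condition: a testable property with a self-corrector is distribution-free testable. This covers low-degree polynomials. Lower bounds have been proved for particular classes, such as conjunctions, decision lists, and halfspaces~\cite{GlSe}. For dense graphs with an unknown distribution on the vertices, Goldreich~\cite{Goldreich} asked which properties remain testable. Gishboliner and Shapira~\cite{GiSh} answered this question, and showed that every hereditary property satisfying a mild extendability condition does.

We solve the corresponding problem for hereditary properties of Boolean functions on $\F_2^n$, which is the setting of~\cite{BGS}. To our knowledge no characterization was previously known in this setting. The answer is very different from the one for graphs: apart from trivial cases, only properties of low-degree polynomials remain testable.

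\subsection{Notations}

Throughout, $\F=\F_p$ is a fixed prime field and $\Sigma$ is a fixed alphabet of size $R$. The standard basis vectors are $e_1,e_2,\ldots$. For $c\in\F^t$ and vectors $y_1,\ldots,y_t$, we write $c\cdot y=\sum_j c_jy_j$. For $f,g:\F^n\to\Sigma$ and a distribution $\mu$ on $\F^n$, let $\dist_\mu(f,g)=\mu(\{x:f(x)\ne g(x)\})$. We omit $\mu$ when it is uniform.

The \emph{degree} of $f:\F^n\to\Sigma$ is the largest degree, as a polynomial over $\F$, of the indicator of one of its level sets. For Boolean functions on $\F_2^n$ this is the usual degree. We denote by $\cN(d,k)$ the family of functions that agree with a function of degree at most $d$ outside at most $k$ points.

\subsection{Linear-invariant properties}

A \emph{property} is a sequence $\cP=(\cP_n)_{n\ge0}$, where $\cP_n$ is a set of functions $\F^n\to\Sigma$. It is \emph{linear-invariant} if $\cP_n$ is closed under $f\mapsto f\circ A$ for $A\in\GL_n(\F)$, and \emph{affine-invariant} if it is also closed under translations. It is \emph{hereditary} if $f\circ A\in\cP_m$ whenever $f\in\cP_n$ and $A:\F^m\to\F^n$ is linear and injective. Thus hereditary properties are linear-invariant by definition, and it makes sense to ask whether the restriction of a function to a subspace belongs to $\cP$. By a \emph{restriction} we always mean a restriction to a linear subspace.

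\begin{definition}[Almost polynomial properties]
A property $\cP$ is \emph{almost polynomial} if $\cP\subseteq\cN(d,k)$ for some $d$ and $k$.
\end{definition}

The exceptional points cannot be dispensed with. For example, having at most $k$ nonzero values is hereditary, and it is easily tested under any distribution.

\begin{definition}[Thin properties]
A hereditary property $\cP$ is \emph{thin} if for every two distinct letters $a,b$ there are $r\ge1$ and $h:\F^r\to\{a,b\}$ such that no $f\in\cP_{r+1}$ satisfies $f(1,u)=h(u)$ for all $u\in\F^r$.
\end{definition}

A hereditary property is thin as soon as $|\cP_n|<2^{p^{n-1}}$ for one $n\ge2$. Every hereditary affine-invariant property of Boolean functions is thin, except for the property of all functions.

\subsection{Distribution-free testable properties}

We say that $f$ is \emph{$\eps$-far from $\cP$ under $\mu$} if $\dist_\mu(f,g)\ge\eps$ for every $g\in\cP_n$.

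\begin{definition}[Distribution-free testers]
A \emph{distribution-free $\eps$-tester} for $\cP$ is given $n$, can draw independent samples from an unknown distribution $\mu$ on $\F^n$, and can adaptively query an unknown function $f$ at any point. For every $\mu$, it accepts with probability at least $2/3$ if $f\in\cP_n$, and rejects with probability at least $2/3$ if $f$ is $\eps$-far from $\cP$ under $\mu$. It is \emph{one-sided} if it always accepts members of $\cP$. Its \emph{cost} is the total number of samples and queries.
\end{definition}

The origin is fixed by all linear maps, so we treat its value separately. For a Boolean property $\cP$ and $c\in\{0,1\}$, let $\cP^c=\{f\in\cP:f(0)=c\}$. We call $\cP^c$ \emph{complete} if it contains every function with $f(0)=c$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\cP$ be a hereditary property of functions $\F_2^n\to\{0,1\}$.
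\begin{enumerate}
\item[(i)] If each of $\cP^0,\cP^1$ is complete or almost polynomial, then $\cP$ has a one-sided distribution-free $\eps$-tester of cost $O(1/\eps)$.
\item[(ii)] Otherwise there is $\eps>0$ such that every distribution-free $\eps$-tester for $\cP$ has cost $\Omega(\sqrt n)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[All prime fields and alphabets]\label{thm:general}
Let $\cP$ be a thin hereditary property of functions $\F_p^n\to\Sigma$. If $\cP$ is almost polynomial, then it has a one-sided distribution-free $\eps$-tester of cost $O(1/\eps)$. Otherwise there is $\eps>0$ such that every distribution-free $\eps$-tester for $\cP$ has cost $\Omega(\sqrt n)$.
\end{theorem}

The implied constants depend on $\cP$. For example, having at most $s$ nonzero Fourier coefficients falls under Theorem~\ref{thm:main}(i), since such a function depends on at most $s$ linear forms. Triangle-freeness~\cite{Green}, being the indicator of a subspace, and having spectral norm at most $M$ for a fixed $M\ge1$ all fall under (ii), although they are testable under the uniform distribution.

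Invariance is often defined by closure under \emph{all} linear maps. For such properties there are no exceptional points. Indeed, suppose that $\cP\subseteq\cN(d,k)$ and $f\in\cP_n$. Then $(x,w)\mapsto f(x)$ is a member on $\F^n\oplus\F^k$. One of its slices $\F^n\times\{w\}$ contains no exceptional point, so $f$ has degree at most $d$. Functions of bounded degree can be self-corrected. Hence for thin properties of this kind the sufficient condition of~\cite{HK} is also necessary.

For one-sided testers we get a necessary condition without assuming any relation between different dimensions.

\begin{corollary}\label{cor:onesided}
Let $\cP$ be a linear-invariant property of functions $\F_2^n\to\{0,1\}$ whose members vanish at the origin. Suppose that for every $\eps>0$ it has a one-sided distribution-free $\eps$-tester whose cost is bounded independently of $n$. Then for every $\eps>0$ there is $d$ such that for every $n$ one of the following holds: either $\cP_n\subseteq\cN(d,d)$, or no function on $\F_2^n$ that vanishes at the origin is $\eps$-far from $\cP$ under any distribution.
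\end{corollary}

\paragraph{Paper organization}
Section~\ref{sec:overview} outlines the argument. Sections~\ref{sec:poly} and~\ref{sec:hofa} collect the tools. In Section~\ref{sec:char} we construct the tester and the hard instances, and deduce the results above from a structure theorem. That theorem is proved in Section~\ref{sec:structure}. Section~\ref{sec:conclusion} lists the questions that remain open.

\section{Proof overview}\label{sec:overview}

The argument divides according to whether two members of $\cP$ can differ on a set that is large but sparse.

\begin{definition}[Separated properties]\label{def:sep}
A property $\cP$ is \emph{separated} if there are $\delta\in(0,1)$ and $k\in\N$ such that, for every $n$, any $f,g\in\cP_n$ with $\dist(f,g)<\delta$ differ in at most $k$ points.
\end{definition}

\subsection{Properties that are not separated}

Suppose that two members differ on a large sparse set. Ramsey's theorem for vector spaces turns them into a single member $f$ of a very regular form. There is a subspace $H$ of large codimension such that $f$, outside $H$, is invariant under translation by many directions, while inside $H$ some of these translations change the value of $f$.

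Along these directions we plant $\Omega(n)$ independent copies of a forbidden pattern inside $H$, and we put the distribution on the copies. A tester with $o(\sqrt n)$ samples sees at most one point of each copy. After a random change of basis, it cannot find any point of $H$ outside the span of its samples. We define the new function so that on every such span it looks exactly like $f$.

\subsection{Separated properties}

If $\cP$ is separated, then the value of a member $f$ at a typical point can be decoded from its values on a random subspace through that point. The decoding probabilities are averages over linear forms, so they are controlled by a Gowers norm. It follows that $f$ is close to a function of a few non-classical polynomials.

This approximation is too weak, since the degree of the approximating function grows as the error decreases. We therefore run the decoder a second time, now on the approximating function. By equidistribution, its output depends essentially only on the values of the polynomials at the decoded point. This makes the error as small as we wish \emph{in terms of the degree}. A final use of separation then leaves only boundedly many errors.

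\subsection{Almost polynomial properties}

The tester uses self-correction to locate the exceptional points that carry weight under $\mu$. It then reads $f$ on the span of these points and a few random directions. This suffices because, inside $\cN(d,k)$, every hereditary property is defined by finitely many forbidden restrictions.

\section{Polynomials and restrictions}\label{sec:poly}

\subsection{Random extensions of a subspace}

We use the standard fact that a nonzero function $\F^n\to\F$ of degree at most $D$ is nonzero on at least a $p^{-D}$ fraction of its domain.

\begin{lemma}\label{lem:random}
Let $V$ be a subspace of $\F^n$, and let $Y_1,\ldots,Y_t\in\F^n$ be uniform and independent.
\begin{enumerate}
\item[(a)] Let $g$ have degree at most $d$, and let $y_1,\ldots,y_t\in\F^n$. With probability at least $p^{-d|V|p^t}$, we have $g(v+c\cdot Y)=g(v+c\cdot y)$ for all $v\in V$ and $c\in\F^t$.
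\item[(b)] Let $\dist(f,g)\le\gamma$. Except with probability at most $|V|p^t(\gamma+p^{-n})$, the $Y_j$ are linearly independent modulo $V$, and $f=g$ on $(V+\spn(Y))\setminus V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The indicator of the event in (a) is a product of $|V|p^t$ polynomials in $Y$ of degree at most $d$, and it is nonzero at $Y=y$. For (b), each point $v+c\cdot Y$ with $c\neq0$ is uniform. So it is zero, or a point where $f\ne g$, with probability at most $p^{-n}+\gamma$.
\end{proof}

\subsection{Cubes}

Fix $d$, and write $f_a$ for the indicator of $\{x:f(x)=a\}$. A \emph{cube} $(x,y)$ consists of a base point $x$ and directions $y_1,\ldots,y_{d+1}$. Its vertices are the points $x+\omega\cdot y$ with $\omega\in\{0,1\}^{d+1}$. It is \emph{violated} by $f$ if $\sum_\omega(-1)^{|\omega|}f_a(x+\omega\cdot y)\ne0$ in $\F$ for some $a$. A function has degree at most $d$ exactly when it violates no cube. Hence a member of $\cN(d,k)$ cannot violate $k+1$ cubes with pairwise disjoint vertex sets.

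Parts (a) and (b) of the next lemma are the usual low-degree test and self-corrector~\cite{RS,AKKLR}. We include the proof because we need this particular form.

\begin{lemma}\label{lem:cubes}
Let $f:\F^n\to\Sigma$.
\begin{enumerate}
\item[(a)] For every $\gamma>0$ there is $\beta=\beta(\gamma,d)>0$ such that, if a uniform cube is violated with probability less than $\beta$, then $\dist(f,g)\le\gamma$ for some $g$ of degree at most $d$.
\item[(b)] If $g$ has degree at most $d$, $\dist(f,g)\le2^{-d-2}$, and $f(x)\ne g(x)$, then a uniform cube with base point $x$ is violated with probability at least $1/2$.
\item[(c)] If $n$ is large in terms of $d$ and $k$, and every restriction of $f$ of dimension $(k+1)(d+2)$ is in $\cN(d,k)$, then $f\in\cN(d,2^{d+1}k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\rho$ be the probability of violation. In this proof, implied constants depend on $d$ and $R$. Put $C_yu(x)=-\sum_{\omega\ne0}(-1)^{|\omega|}u(x+\omega\cdot y)$, so that $C_yf_a(x)=f_a(x)$ whenever $(x,y)$ is not violated. Fix $x$, and choose $y,y'$ uniformly. The cubes $(x+\omega\cdot y,y')$ with $\omega\ne0$ are uniform, so $C_yC_{y'}f_a(x)=C_yf_a(x)$ with probability $1-O(\rho)$. The operators commute, so also $C_yf_a(x)=C_{y'}f_a(x)$ with probability $1-O(\rho)$. Hence $C_yf_a(x)$ takes one value $g_a(x)$ with probability $1-O(\rho)$. It follows that $\dist(f_a,g_a)=O(\rho)$.

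Fix a cube $(x,z)$. Choose uniform tuples of directions $y^0,\ldots,y^{d+1}$, and for $\tau\in\{0,1\}^{d+1}$ put $y(\tau)=y^0+\sum_j\tau_jy^j$. With probability $1-O(\rho)$, two things happen. First, $g_a(x+\tau\cdot z)=C_{y(\tau)}f_a(x+\tau\cdot z)$ for every $\tau$. Second, for each $\omega\ne0$, the uniform cube $\tau\mapsto x+\tau\cdot z+\omega\cdot y(\tau)$ is not violated. Together they give $\sum_\tau(-1)^{|\tau|}g_a(x+\tau\cdot z)=0$. So $\deg g_a\le d$ if $\rho$ is small.

The identities $g_a^2=g_a$, $g_ag_b=0$ for $a\neq b$, and $\sum_ag_a=1$ have degree at most $2d$, and they hold outside an $O(\rho)$ fraction of the points. For small $\rho$ they therefore hold everywhere, and the $g_a$ are the indicators of the level sets of the required function $g$.

(b) With probability at least $1/2$, the functions $f$ and $g$ agree at $x+\omega\cdot y$ for all $\omega\ne0$. The cube is then violated for $a=f(x)$.

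(c) Any $k+1$ cubes lie in a subspace of dimension $(k+1)(d+2)$. So a maximal family of disjoint violated cubes has at most $k$ members. Let $Z$ be the set of their vertices. Every violated cube meets $Z$, and $|Z|\le2^{d+1}k$. For large $n$, part (a) gives $g$ of degree at most $d$ with $\dist(f,g)\le2^{-d-2}$. A uniform cube with a given base point $x\notin Z$ meets $Z$ with probability less than $1/2$. So $f(x)=g(x)$ by (b).
\end{proof}

\subsection{Finitely many forbidden restrictions}

\begin{theorem}[Blatter, Draisma, and Rupniewski~\cite{BDR}]\label{thm:bdr}
Fix $d$ and $J$. For every sequence of polynomial maps $G_i:W_i\to\F^J$ of degree at most $d$ on finite-dimensional $\F$-spaces, there are $i<j$ and a linear map $\phi:W_i\to W_j$ with $G_i=G_j\circ\phi$.
\end{theorem}

This is their restriction theorem for polynomial representations, applied to the functor that sends a space $X$ to the space of maps $X^*\to\F^J$ of degree at most $d$.

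\begin{lemma}\label{lem:finite}
For every hereditary $\cP$ and all $d,k$ there is $t$ such that each $f\in\cN(d,k)\setminus\cP$ has a restriction of dimension at most $t$ that is not in $\cP$.
\end{lemma}

\begin{proof}
Otherwise there are $f_1,f_2,\ldots\in\cN(d,k)\setminus\cP$, on spaces of increasing dimension at least $k$, all of whose proper restrictions are in $\cP$. Write the domain of $f_i$ as $V\oplus W_i$ with $V=\F^k$, in such a way that $f_i$ agrees outside $V$ with a function $g_i$ of degree at most $d$. Pass to a subsequence on which $f_i|_V$ does not depend on $i$.

Apply Theorem~\ref{thm:bdr} to the maps $w\mapsto(1_{[g_i(v+w)=a]})_{v\in V,a\in\Sigma}$. It applies to every subsequence. So by Ramsey's theorem there are an index $i$ and infinitely many $j>i$ with a linear map $\phi:W_i\to W_j$ satisfying $g_j(v+\phi w)=g_i(v+w)$ for all $v,w$.

Identify $W_i$ with $\F^m$. For large $j$, the two parts of Lemma~\ref{lem:random} (the second with $\gamma=0$) give $Y_1,\ldots,Y_m\in V\oplus W_j$ that are independent modulo $V$ and satisfy $g_j(v+w\cdot Y)=g_i(v+w)$ for all $v,w$. Then $f_j(v+w\cdot Y)=f_i(v+w)$, both for $w=0$ and for $w\ne0$. Thus $f_i$ is a proper restriction of $f_j$, and so $f_i\in\cP$. This is a contradiction.
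\end{proof}

\subsection{Two results from Ramsey theory}

Let $\lead(w)$ be the first nonzero coordinate of $w$, and put $\lead(0)=0$. The following form of Ramsey's theorem was used for removal lemmas by Fox, Tidor, and Zhao~\cite{FTZ}.

\begin{lemma}\label{lem:ramsey}
Fix $M$ and a number of colors. If $M'$ is large, then for every coloring $\chi$ of $\F^{M'}$ there is an injective linear map $B:\F^M\to\F^{M'}$ such that $\chi(Bw)$ depends only on $\lead(w)$.
\end{lemma}

\begin{proof}
Color each one-dimensional subspace by $(\chi(cw))_{c\ne0}$, where $w$ is its element with $\lead(w)=1$. By the Graham--Leeb--Rothschild theorem~\cite{GLR}, there is an $M$-dimensional subspace in which all one-dimensional subspaces have the same color. Let $B$ map the standard basis to its basis in reduced echelon form. Then $\lead(Bw)=\lead(w)$.
\end{proof}

\begin{theorem}[Multidimensional density Hales--Jewett theorem~\cite{FK,Polymath}]\label{thm:dhj}
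Fix a finite set $\Omega$, an integer $r$, and $\beta>0$. For large $n$, every subset of $\Omega^n$ of density at least $\beta$ contains an $r$-dimensional combinatorial subspace. That is, for some disjoint nonempty sets $I_1,\ldots,I_r\subseteq[n]$, it contains all words that are constant on each $I_j$ and agree with a fixed word elsewhere.
\end{theorem}

\section{Higher-order Fourier analysis}\label{sec:hofa}

The Gowers norms of $u:\F^n\to[-1,1]$ are defined by
\[
\|u\|_{U^s}^{2^s}=\E_{x,y_1,\ldots,y_s}\prod_{\omega\in\{0,1\}^s}u(x+\omega\cdot y).
\]
They are nondecreasing in $s$. A linear form $L\in\F^m$ acts on $X\in(\F^n)^m$ by $L(X)=L\cdot X$.

\begin{lemma}[Green and Tao~\cite{GTprimes}; see {\cite[Theorem 2.3]{GW}}]\label{lem:cs}
Let $J\ge3$, let $L_1,\ldots,L_J$ be pairwise linearly independent linear forms, and let $u_1,\ldots,u_J:\F^n\to[-1,1]$. Then $|\E_X\prod_ju_j(L_j(X))|\le\|u_1\|_{U^{J-1}}$.
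\end{lemma}

A \emph{non-classical polynomial} of degree at most $s$ is a map $P:\F^n\to\mathbb{R}/\Z$ all of whose $(s+1)$-fold additive derivatives vanish. We always assume that $P(0)=0$. Let $|x_i|\in\{0,\ldots,p-1\}$ be the representative of $x_i$. By~\cite[Lemma 1.7]{TaoZ},
\begin{equation}\label{eq:nonclassical}
P(x)=p^{-s}\,\widetilde P(|x_1|,\ldots,|x_n|)\bmod1
\end{equation}
for an integer polynomial $\widetilde P$ of degree at most $s$. We call $P$ \emph{homogeneous} if for every $c\in\F$ the map $x\mapsto P(cx)$ is an integer multiple of $P$.

Polynomials $P_1,\ldots,P_C$ define a \emph{polynomial factor} $\cB$, which is the partition of $\F^n$ into their common level sets, called \emph{atoms}. A function is \emph{$\cB$-measurable} if it is constant on the atoms, and $\E(u|\cB)$ denotes the average of $u$ on the atoms. We write $\ee(z)=e^{2\pi iz}$.

The next theorem combines the decomposition and near-orthogonality theorems of Hatami, Hatami, and Lovett~\cite[Corollary 3.5 and Theorem 3.7]{HHL}. It rests on the inverse theorem of Tao and Ziegler~\cite{TaoZ}.

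\begin{theorem}[\cite{HHL}]\label{thm:decomp}
For all $s\ge1$, $\sigma>0$, and $\theta:\N\to(0,1)$ there is $C_{\max}$ with the following property. For any $R$ functions $f_a:\F^n\to[0,1]$, there is a factor $\cB$ defined by $C\le C_{\max}$ homogeneous non-classical polynomials $P_1,\ldots,P_C$ of degree at most $s$ such that:
\begin{enumerate}
\item[(i)] $\|f_a-\E(f_a|\cB)\|_{U^{s+1}}\le\sigma$ for every $a$;
\item[(ii)] for all linear forms $L_j$ and integers $\lambda_{i,j}$, the function $Q(X)=\sum_{i,j}\lambda_{i,j}P_i(L_j(X))$ either vanishes identically or satisfies $|\E\,\ee(Q(X))|<\theta(C)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:classical}
If $\cB$ is defined by $C$ non-classical polynomials of degree at most $s$, then every $\cB$-measurable function $\F^n\to\Sigma$ has degree at most $Csp^s$.
\end{lemma}

\begin{proof}
The functions $z\mapsto\binom zj\bmod p$ with $0\le j<p^s$ have period $p^s$ by Lucas' theorem, and they are linearly independent. So they span all functions $\Z/p^s\Z\to\F$. By~\eqref{eq:nonclassical}, the indicator of a union of atoms is therefore a linear combination of products $\prod_i\binom{\widetilde P_i}{j_i}\bmod p$. Such a product is an integer-valued polynomial of degree at most $Csp^s$ in $|x_1|,\ldots,|x_n|$. Hence it is an integer combination of products $\prod_l\binom{|x_l|}{m_l}$ with $\sum_lm_l\le Csp^s$. Finally, $\binom{|x_l|}{m}\bmod p$ is a polynomial of degree $m$ in $x_l$ if $m<p$, and it is zero otherwise.
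\end{proof}

\section{Characterization of distribution-free testable properties}\label{sec:char}

A \emph{random image} of a pair $(f,\mu)$ is the pair $(f\circ A,A^{-1}\mu)$, where $A\in\GL_n(\F)$ is uniform and $A^{-1}\mu$ is the law of $A^{-1}x$ for $x\sim\mu$.

\begin{definition}[Hard properties]
A hereditary property $\cP$ is \emph{hard} if there are $t\in\N$ and $\eps,\kappa>0$ such that for all large $n$ there are pairs $(f,\mu)$ and $(f',\mu')$ on $\F^n$ satisfying the following.
\begin{itemize}
\item {\bf H1:} $f\in\cP_n$ and $f'(0)=f(0)$.
\item {\bf H2:} $\dist_{\mu'}(f',g)\ge\eps$ for every $g$ all of whose $t$-dimensional restrictions are in $\cP$.
\item {\bf H3:} For every algorithm of cost at most $\kappa\sqrt n$, the acceptance probabilities on random images of the two pairs differ by at most $1/50$.
\end{itemize}
\end{definition}

Every random image of $(f,\mu)$ must be accepted by an $\eps$-tester, and every random image of $(f',\mu')$ must be rejected. So every $\eps$-tester for a hard property has cost more than $\kappa\sqrt n$. Our results follow from the next three lemmas and the theorem after them.

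\begin{lemma}\label{lem:tester}
Every hereditary almost polynomial property has a one-sided distribution-free $\eps$-tester of cost $O(1/\eps)$.
\end{lemma}

\begin{lemma}\label{lem:thin}
Every thin hereditary property that is not separated is hard.
\end{lemma}

\begin{lemma}\label{lem:thick}
Let $\cP$ be a hereditary property of functions $\F_2^n\to\{0,1\}$ whose members all take the value $c$ at the origin. If $\cP$ is neither thin nor complete, then it is hard.
\end{lemma}

\begin{theorem}[Structure theorem]\label{thm:structure}
Every separated hereditary property is almost polynomial.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
Theorem~\ref{thm:general} is immediate from Lemma~\ref{lem:tester}, Theorem~\ref{thm:structure}, and Lemma~\ref{lem:thin}.

For Theorem~\ref{thm:main}(i), query $c=f(0)$. Accept if $\cP^c$ is complete, and otherwise run the tester for $\cP^c$. For (ii), suppose that $\cP^c$ is neither complete nor almost polynomial. Then it is hard, by Theorem~\ref{thm:structure} and Lemma~\ref{lem:thin} if it is thin, and by Lemma~\ref{lem:thick} if it is not. Replace $\mu$ and $\mu'$ by their averages with the point mass at the origin. Samples from the new distributions can be simulated from the old ones, so {\bf H3} still holds up to the value of $\kappa$. Moreover $f'$ is now $\eps/2$-far from all of $\cP$.
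\end{proof}

\subsection{Proof of Lemma~\ref{lem:tester}}

Let $\cP\subseteq\cN(d,k)$, and put $k'=p^{(k+1)(d+2)}$. Let $t$ be given by Lemma~\ref{lem:finite} for $\cN(d,k')$. Put
\[
\alpha=p^{-dk'p^t},\qquad\gamma=\min\Big\{2^{-d-2},\frac{\alpha}{4k'p^t}\Big\},
\]
and let $\beta=\beta(\gamma,d)$ be given by Lemma~\ref{lem:cubes}(a). For bounded $n$ the tester reads all of $f$. So we may assume that $n\ge t+(k+1)(d+2)$, that $p^{-n}\le\gamma$, and that $2^{d+1}k'p^{-n}\le\min\{\beta/2,1/4\}$. The tester starts with $V=\{0\}$, and has two phases.
\begin{enumerate}
\item Repeat $\lceil6(k+1)\max\{8/\eps,4/\beta\}\rceil$ times. Choose a cube with uniform directions, whose base point is drawn from $\mu$ with probability $1/2$ and is uniform otherwise. If it is violated and has no vertex in $V$, enlarge $V$ to the span of $V$ and the cube. Reject as soon as $V$ has been enlarged $k+1$ times.
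\item Repeat $\lceil4/\alpha\rceil$ times. Choose $Y_1,\ldots,Y_t$ uniformly, and reject if the restriction of $f$ to $V+\spn(Y)$ is not in $\cP$.
\end{enumerate}
If neither phase rejects, it accepts. We always have $|V|\le k'$, so the cost is $O(1/\eps)$. The cubes that enlarge $V$ are violated and pairwise disjoint. Hence a member of $\cP$ passes the first phase, and it passes the second by heredity.

Now let $f$ be $\eps$-far from $\cP$ under $\mu$. Suppose first that no function of degree at most $d$ is within uniform distance $\gamma$ of $f$. Then each round of the first phase enlarges $V$ with probability at least $\frac12(\beta-\beta/2)=\beta/4$. By Markov's inequality, the tester rejects with probability at least $5/6$.

Otherwise fix $g$ of degree at most $d$ with $\dist(f,g)\le\gamma$, and let $Z=\{x:f(x)\neq g(x)\}$. As long as $\mu(Z\setminus V)\ge\eps$, Lemma~\ref{lem:cubes}(b) shows that a round enlarges $V$ with probability at least $\frac\eps2(\frac12-\frac14)=\eps/8$. So with probability at least $5/6$, the first phase either rejects or ends with $\mu(Z\setminus V)<\eps$.

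In the latter case, let $f^\circ$ equal $f$ on $V$ and $g$ outside $V$. Then $f^\circ\in\cN(d,k')$. Also $\dist_\mu(f,f^\circ)<\eps$, so $f^\circ\notin\cP$. By Lemma~\ref{lem:finite} and heredity, there are $y_1,\ldots,y_t$, independent modulo $V$, such that the restriction of $f^\circ$ to $V+\spn(y)$ is not in $\cP$. By Lemma~\ref{lem:random}, with probability at least $\alpha-2k'p^t\gamma\ge\alpha/2$, the $Y_j$ are independent modulo $V$ and
\[
f(v+c\cdot Y)=f^\circ(v+c\cdot y)\qquad\text{for all }v\in V,\ c\in\F^t.
\]
So the second phase rejects with probability at least $1-e^{-2}>5/6$. The total error is at most $1/3$. \qed

\subsection{Hiding a subspace}

Both lower bounds use the next lemma to verify {\bf H3}. Planting many disjoint violations and applying the birthday bound is a familiar method in distribution-free lower bounds; see for example~\cite{GlSe}. The additional difficulty here is that the tester can query the whole span of its samples.

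\begin{lemma}\label{lem:hide}
Let $H\le\F^n$ have codimension at least $q+7$, and let $\mu'$ be supported on $H$. Suppose that $q$ independent samples $x_j\sim\mu$ can be coupled with $q$ independent samples $x'_j\sim\mu'$ so that, with probability at least $0.99$, there is $T\in\GL_n(\F)$ such that
\begin{itemize}
\item $Tx'_j=x_j$ for every $j$;
\item $f'=f\circ T$ outside $H$, and also on $S=\spn(x'_1,\ldots,x'_q)$.
\end{itemize}
Then the acceptance probabilities of an algorithm of cost at most $q$ on random images of $(f,\mu)$ and $(f',\mu')$ differ by at most $1/50$.
\end{lemma}

\begin{proof}
Give the algorithm $q$ samples at the start. Fix its coins, and fix samples for which $T$ exists. For uniform $A$, compare the runs with oracles $f'\circ A$ and $f\circ TA$, both with the samples $A^{-1}x'_j=(TA)^{-1}x_j$. Since $TA$ is uniform, these are distributed as the runs on the two random images. They coincide unless some query $y$ of the first run has $Ay\in H\setminus S$.

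Let $E$ be the span of the samples and of the queries made so far, and condition on $E$ and on $A|_E$. Initially $AE=S$. If the next query $y$ is not in $E$, then $Ay$ is uniform outside $AE$. The identity $AE\cap H=S$ is preserved unless $Ay\in AE+H$. Before the $j$-th query, $AE+H$ has codimension at least $q+8-j$. So the identity fails at some step with probability at most $\sum_{j\le q}p^{j-q-8}<0.01$. As long as it holds, no query is mapped into $H\setminus S$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:thin}}

We first find members of $\cP$ of a special form.

\begin{claim}\label{cl:normal}
There are letters $a\ne b$ such that, for all $K,M\ge1$, some member of $\cP$ on $\F^K\oplus\F^M$ has the form
\[
f(v,w)=F_{\lead(w)}(v),\qquad\text{where }F_0(e_i)=a\text{ and }F_1(e_i)=b\text{ for all }i\le K.
\]
\end{claim}

\begin{proof}
This form is preserved when $K$ and $M$ are decreased by restricting to coordinate subspaces. There are finitely many pairs of letters, so we may let $a,b$ depend on $K,M$.

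Put $K'=2R^2K$, and let $M'$ be given by Lemma~\ref{lem:ramsey} for $M$ and $R^{p^{K'}}$ colors. Since $\cP$ is not separated, there are $g,g'\in\cP_n$ that differ in more than $p^{K'}$ points and satisfy $\dist(g,g')<\gamma:=p^{-K'-M'}/4$. In particular $p^{-n}<\gamma$. Choose $K'$ linearly independent points at which they differ, and let $V$ be their span. By Lemma~\ref{lem:random}(b), there is an $M'$-dimensional subspace $W$ with $V\cap W=\{0\}$ such that $g=g'$ on $(V\oplus W)\setminus V$.

Color $w\in W$ by the function $v\mapsto g(v+w)$ on $V$, and apply Lemma~\ref{lem:ramsey}. On $V\oplus\F^M$, both $g$ and $g'$ now have the form $F_{\lead(w)}(v)$, with the same functions $F_c$ for $c\ne0$. At each of the $K'$ chosen points $z$, one of $g(z),g'(z)$ differs from $F_1(z)$. For some $K$ of these points, the choice between $g$ and $g'$ and the resulting pair of letters are the same. Restrict to the span of these points and $\F^M$.
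\end{proof}

Let $h:\F^r\to\{a,b\}$ be given by thinness, and put $K=\lfloor n/(2r+2)\rfloor$. Write
\[
\F^n=\F^K\oplus W\oplus(\F^r)^K,
\]
with points $(v,w,u)$ and $u=(u_1,\ldots,u_K)$. The subspace $H=\{w=0\}$ has codimension at least $n/2$. Take $f\in\cP_n$ from Claim~\ref{cl:normal} with $M=n-K$, placing the coordinates of $w$ before those of $u$. Then, outside $H$, the value of $f$ does not depend on $u$.

For $i\le K$ and $z\in\F^r$, let $x(i,z)$ be the point with $v=e_i$, $w=0$, $u_i=z$, and $u_l=0$ for $l\neq i$. Define $\pi:\F^r\to\F^r$ by $\pi(z)=0$ if $h(z)=a$, and $\pi(z)=e_1$ if $h(z)=b$. Then $f(x(i,\pi(z)))=h(z)$. For uniform $(i,z)$, let $\mu'$ be the law of $x(i,z)$, and let $\mu$ be the law of $x(i,\pi(z))$.

Define $f'=f$ outside $H$. On $H$, put
\[
f'(v,0,u)=f(v,0,u'),\qquad u'_i=\begin{cases}v_i\,\pi(u_i/v_i)&\text{if }v_i\ne0,\\0&\text{if }v_i=0.\end{cases}
\]
Condition {\bf H1} is clear. We have $f'(x(i,z))=h(z)$ for all $i$ and $z$. If all $(r+1)$-dimensional restrictions of $g$ are in $\cP$, then by the choice of $h$, for every $i$ the function $g$ differs from $f'$ at some point $x(i,z)$. This gives {\bf H2} with $t=r+1$ and $\eps=p^{-r}$.

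For {\bf H3}, let $q=\lfloor\sqrt K/8\rfloor$, so that $q+7\le n/2$ for large $n$. Couple the samples by using the same pairs $(i_j,z_j)$. With probability at least $1-q^2/(2K)>0.99$, the indices $i_j$ are distinct. In this case, let $T$ be the linear map that adds $v_{i_j}(\pi(z_j)-z_j)$ to $u_{i_j}$ for every $j$, and changes nothing else. It is invertible, and it maps $x(i_j,z_j)$ to $x(i_j,\pi(z_j))$. It only changes $u$, so $f\circ T=f=f'$ outside $H$. On the span of the samples, the definition of $f'$ gives
\[
f'\Big(\sum_jc_j\,x(i_j,z_j)\Big)=f\Big(\sum_jc_j\,x(i_j,\pi(z_j))\Big),
\]
which says that $f'=f\circ T$ there as well. Lemma~\ref{lem:hide} now gives {\bf H3}. \qed

\subsection{Proof of Lemma~\ref{lem:thick}}

In this subsection $\F=\F_2$.

\begin{claim}\label{cl:sparse}
There is $b\in\{0,1\}$ such that, for every linearly independent set $Z\subseteq\F^n$, the property $\cP$ contains the function that equals $c$ at the origin, $1-b$ on $Z$, and $b$ elsewhere.
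\end{claim}

\begin{proof}
It suffices to treat $Z=\{e_1,\ldots,e_n\}$, with $b$ allowed to depend on $n$. Indeed, one value of $b$ then works for infinitely many $n$, and hence for all $n$. The case $Z=\{e_1,\ldots,e_K\}$ follows by restricting the function on $\F^{2n}$ to the span of $e_1,\ldots,e_K$ and the vectors $e_i+e_{n+i}$ with $K<i\le n$.

Let $W\le\F^n$ be the hyperplane of vectors of even weight. Define $h_b:W\to\{0,1\}$ by $h_b(w)=1-b$ if $e_1+w\in Z$, and $h_b(w)=b$ otherwise. For large $r$ there is $h:\F^r\to\{0,1\}$ with the following property: for each $b$ and each injective linear map $B:W\to\F^r$, some $z$ satisfies $h(z+Bw)=h_b(w)$ for all $w$. Indeed, a random $h$ fails for a given pair $(b,B)$ with probability at most $(1-2^{-|W|})^{2^r/|W|}$, and there are at most $2^{rn+1}$ pairs.

Since $\cP$ is not thin, some $g\in\cP_{r+1}$ satisfies $g(1,u)=h(u)$ for all $u$. If $r$ is large, Lemma~\ref{lem:ramsey} gives $b$ and an injective $B$ with $g(0,Bw)=b$ for all nonzero $w\in W$. Choose $z$ for this pair. Composing $g$ with the injective linear map given by $e_1\mapsto(1,z)$ and $w\mapsto(0,Bw)$ yields the required function.
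\end{proof}

Since $\cP$ is not complete, there is $h:\F^r\to\{0,1\}$ with $h(0)=c$ and $h\notin\cP$. By heredity we may assume that $r\ge2$. Put $K=\lfloor n/(2r)\rfloor$, and write $\F^n=H\oplus W$ with $H=(\F^r)^K$. For $z\in\F^r$, let $x(i,z)\in H$ be $z$ in the $i$-th block and zero in the others. Let $f\in\cP_n$ be given by Claim~\ref{cl:sparse} for $Z=\{x(i,e_1):i\le K\}$.

Put $\pi(0)=0$. For $z\ne0$, put $\pi(z)=e_1$ if $h(z)=1-b$, and $\pi(z)=e_2$ if $h(z)=b$. Define $f'=b$ outside $H$, and
\[
f'(u_1,\ldots,u_K)=f(\pi(u_1),\ldots,\pi(u_K))\qquad\text{on }H.
\]
For uniform $i$ and uniform $z\ne0$, let $\mu'$ be the law of $x(i,z)$, and let $\mu$ be the law of $x(i,\pi(z))$.

Condition {\bf H1} is clear. The restriction of $f'$ to every block is $h$. A function whose $r$-dimensional restrictions are all in $\cP$ equals $c$ at the origin, so it differs from $f'$ at a nonzero point of every block. This gives {\bf H2} with $t=r$ and $\eps=2^{-r}$.

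For {\bf H3}, take $q=\lfloor\sqrt K/8\rfloor$ and couple the samples as before. When the $i_j$ are distinct, let $T$ act on block $i_j$ by an invertible map that sends $z_j$ to $\pi(z_j)$, and as the identity on the other blocks and on $W$. Outside $H$, both $f'$ and $f\circ T$ equal $b$. A point in the span of the samples has $u_{i_j}\in\{0,z_j\}$ for every $j$, and its other blocks are zero. On such a point $T$ acts as $\pi$ does, so $f'=f\circ T$ there. Lemma~\ref{lem:hide} applies. \qed

\subsection{Proof of Corollary~\ref{cor:onesided}}

Suppose that the conclusion fails for some $\eps$. Then there are dimensions $n_j\to\infty$ such that $\cP_{n_j}\not\subseteq\cN(j,j)$, and such that some function on $\F_2^{n_j}$ that vanishes at the origin is $\eps$-far from $\cP$ under some distribution. Pass to a subsequence along which, for each $m$, the set of $m$-dimensional restrictions of members of $\cP_{n_j}$ is eventually constant. Call this set $\cQ_m$. The property $\cQ$ is hereditary.

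For large $j$, a one-sided tester for $\cP$ of cost $q$ always accepts a function $f$ on $\F_2^{n_j}$ whose $q$-dimensional restrictions are all in $\cQ$. Indeed, any run involves only the points of a $q$-dimensional subspace. By linear invariance some member of $\cP_{n_j}$ agrees with $f$ on this subspace, and the run has the same probability for that member.

It follows that $\cQ$ is not complete, since the $\eps$-tester must reject some function that vanishes at the origin. By Lemma~\ref{lem:cubes}(c) and the choice of $n_j$, the property $\cQ$ is not almost polynomial either. As in the proof of Theorem~\ref{thm:main}, $\cQ$ is therefore hard, say with parameters $t$ and $\eps'$. Consider the two pairs in dimension $n_j$, for large $j$. The $\eps'$-tester for $\cP$ always accepts random images of $(f,\mu)$. By {\bf H2}, it rejects random images of $(f',\mu')$ with probability at least $2/3$. This contradicts {\bf H3}. \qed

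\section{Separated properties are almost polynomial}\label{sec:structure}

It remains to prove Theorem~\ref{thm:structure}. It belongs with the result of Ben-Sasson and Sudan~\cite{BSS} that linear affine-invariant codes with constant-query local correctors lie in Reed--Muller codes of constant degree. For non-linear codes, Bhattacharyya and Gopi~\cite{BG} used Gowers norms to bound the number of codewords, and the first step in Section~\ref{sec:approx} follows their idea. We need the stronger conclusion that the members themselves have low degree outside boundedly many points. The use of equidistribution to improve an approximation by polynomials goes back to Green and Tao~\cite{GTpoly} and Kaufman and Lovett~\cite{KL}.

Fix a separated hereditary property $\cP$, with $\delta$ and $k$ as in Definition~\ref{def:sep}.

\subsection{A local decoder}

Choose $m\ge2$ with $p^{1-m}<\delta$. Put $N=p^m$, and let $\ell=\spn(e_1)\le\F^m$. Call $h:\F^m\to\Sigma$ \emph{frequent} if there is $\beta>0$ such that, for infinitely many $n$, some $f\in\cP_n$ satisfies $\Pr_A[f\circ A=h]\ge\beta$. Here $A:\F^m\to\F^n$ is a uniform linear map.

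\begin{claim}\label{cl:decode}
Two frequent functions that agree outside $\ell$ also agree at $e_1$.
\end{claim}

\begin{proof}
Let $h$ be frequent, and let $r\ge1$. We first show that some member $\hat h\in\cP$ on $\F^m\oplus\F^r$ satisfies $\hat h(v,w)=h(v)$ whenever $v\ne0$.

Identify a linear map $A$ with the word in $(\F^m)^n$ formed by its rows. For arbitrarily large $n$ and suitable $f\in\cP_n$, the injective maps $A$ with $f\circ A=h$ have density at least $\beta/2$. By Theorem~\ref{thm:dhj}, they include all the maps $A_0+BT$, where $T$ ranges over the linear maps $\F^m\to\F^r$. Here $B:\F^r\to\F^n$ is the injective map whose columns are the indicator vectors of $I_1,\ldots,I_r$.

Given $v\ne0$ and $w$, choose $T$ with $Tv=w$. Then $A_0v+Bw=(A_0+BT)v$ is nonzero, and $f$ takes the value $h(v)$ there. So $(v,w)\mapsto A_0v+Bw$ is injective, and we can take $\hat h(v,w)=f(A_0v+Bw)$.

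Now let $h,h'$ be frequent functions that agree outside $\ell$ and differ at $e_1$. Then $\hat h$ and $\hat h'$ differ only inside $\ell\times\F^r$, whose density is less than $\delta$. They differ in at least $p^r$ points. For $p^r>k$ this contradicts separation.
\end{proof}

Hence there is $\Gamma:\Sigma^{\F^m\setminus\ell}\to\Sigma$ such that $h(e_1)=\Gamma(h|_{\F^m\setminus\ell})$ for every frequent $h$. For $x\in\F^n$, let $Y=(Y_2,\ldots,Y_m)$ be uniform, and write $L_v(x,Y)=v_1x+v_2Y_2+\cdots+v_mY_m$. For any $f:\F^n\to\Sigma$ and $a\in\Sigma$, define
\[
\varphi^f_a(x)=\Pr_Y\Big[\Gamma\big((f(L_v(x,Y)))_{v\notin\ell}\big)=a\Big].
\]
For every fixed $x$ and $v\notin\ell$, the point $L_v(x,Y)$ is uniform. Therefore
\begin{equation}\label{eq:lip}
|\varphi_a^f(x)-\varphi_a^g(x)|\le N\,\dist(f,g)\qquad\text{for all }f,g,a,x.
\end{equation}
There are only finitely many functions on $\F^m$ that are not frequent. So there is a sequence $\rho_n\to0$ such that, for every $f\in\cP_n$, the function $f\circ A$ is frequent with probability at least $1-\rho_n$. Since $|f_a(x)-\varphi^f_a(x)|\le1-\varphi^f_{f(x)}(x)$, this gives
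\begin{equation}\label{eq:dec}
\E_x\max_a|f_a(x)-\varphi^f_a(x)|\le\rho_n\qquad\text{for all }f\in\cP_n.
\end{equation}

\subsection{Approximation with an error that is small in terms of the degree}\label{sec:approx}

\begin{lemma}\label{lem:approx}
For every function $\gamma:\N\to(0,1)$ there are $D_0$ and $n_0$ such that the following holds. For every $f\in\cP_n$ with $n\ge n_0$, there are $D\le D_0$ and a function $g$ of degree at most $D$ with $\dist(f,g)\le\gamma(D)$.
\end{lemma}

\begin{proof}
Put $s=N$, and set
\[
\sigma=\frac1{80NR^{N+1}},\qquad D(C)=Csp^s,\qquad M(C)=p^{sCN},\qquad\theta(C)=\frac{\gamma(D(C))}{200R\,M(C)^2}.
\]
Let $C_{\max}$ be given by Theorem~\ref{thm:decomp}, and put $D_0=D(C_{\max})$. Choose $n_0$ so that for $n\ge n_0$ we have $\rho_n\le1/(80NR)$ and $\rho_n\le\gamma(D)/20$ for all $D\le D_0$. Apply Theorem~\ref{thm:decomp} to the indicators $f_a$, now regarded as real-valued. We obtain a factor $\cB$ defined by $P_1,\ldots,P_C$.

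\medskip\noindent\emph{Step 1: a coarse approximation.}
Put $u_a=f_a-\E(f_a|\cB)$. The inner product $\langle u_a,\varphi_a^f\rangle=\E_xu_a(x)\varphi^f_a(x)$ is a sum of at most $R^N$ averages of the form
\[
\E_{x,Y}\;u_a(x)\prod_{v\notin\ell}f_{b_v}(L_v(x,Y)),\qquad b_v\in\Sigma.
\]
Merge the factors whose forms are proportional. This leaves at most $N$ pairwise independent forms, one of which is $x$. By Lemma~\ref{lem:cs}, each average is at most $\sigma$ in absolute value. Using~\eqref{eq:dec}, we get
\[
\|u_a\|_2^2=\langle u_a,f_a\rangle\le|\langle u_a,\varphi^f_a\rangle|+\rho_n\le R^N\sigma+\rho_n\le\frac1{40NR}.
\]
Let $g_0$ take, on each atom, a most common value of $f$ on that atom. If $f(x)\ne g_0(x)$, then $u_{f(x)}(x)\ge1/2$. Hence $\dist(f,g_0)\le4\sum_a\|u_a\|_2^2\le1/(10N)$. By~\eqref{eq:lip},
\begin{equation}\label{eq:sup}
|\varphi^f_a(x)-\varphi^{g_0}_a(x)|\le1/10\qquad\text{for all }a\text{ and }x.
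\end{equation}

\medskip\noindent\emph{Step 2: decoding the approximation.}
The event that defines $\varphi_a^{g_0}(x)$ depends only on the values $P_i(L_v(x,Y))\in p^{-s}\Z/\Z$. Expanding its indicator in characters gives
\[
\varphi^{g_0}_a(x)=\sum_\Lambda c_{a,\Lambda}\,\psi_\Lambda(x),\qquad\psi_\Lambda(x)=\E_Y\,\ee(Q_\Lambda(x,Y)),\qquad Q_\Lambda=\sum_{i\le C}\sum_{v\notin\ell}\lambda_{i,v}\,P_i\circ L_v.
\]
Here $\Lambda=(\lambda_{i,v})$ ranges over at most $M(C)$ integer arrays, and $|c_{a,\Lambda}|\le1$. If $Y'$ is an independent copy of $Y$, then
\[
\|\psi_\Lambda\|_2^2=\E_{x,Y,Y'}\,\ee\big(Q_\Lambda(x,Y)-Q_\Lambda(x,Y')\big).
\]
Apply Theorem~\ref{thm:decomp}(ii) to this difference. If it does not vanish identically, then $\|\psi_\Lambda\|_2^2<\theta(C)$. If it does, then
\[
Q_\Lambda(x,Y)=Q_\Lambda(x,0)=\sum_{i,v}\lambda_{i,v}P_i(v_1x),
\]
and $\psi_\Lambda$ is $\cB$-measurable because the $P_i$ are homogeneous. We conclude that $\varphi_a^{g_0}=G_a+E_a$, where $G_a$ is $\cB$-measurable and $\|E_a\|_2^2\le M(C)^2\theta(C)$.

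Call $x$ \emph{good} if $|f_a(x)-\varphi_a^f(x)|\le1/10$ and $|E_a(x)|\le1/10$ for every $a$. By~\eqref{eq:dec} and Markov's inequality, the fraction of points that are not good is at most
\[
10\rho_n+100R\,M(C)^2\theta(C)\le\gamma(D(C)).
\]
At a good point,~\eqref{eq:sup} gives $|f_a(x)-G_a(x)|\le3/10$ for every $a$. Since $f_a$ takes only the values $0$ and $1$, the function $f$ is constant on the good points of each atom. So $f$ agrees at all good points with a $\cB$-measurable function $g$. By Lemma~\ref{lem:classical}, $g$ has degree at most $D(C)$.
\end{proof}

\subsection{Finishing the proof}

Choose $t$ with $p^{-t}<\delta$, and put $r=k+1+t$. Apply Lemma~\ref{lem:approx} with
\[
\gamma(D)=\tfrac14\,p^{-r-Dp^r}.
\]
Increase $n_0$ so that $p^{-n_0}\le\gamma(D_0)$. Members of $\cP_n$ with $n<n_0$ have degree at most $(p-1)n_0$. So let $f\in\cP_n$ with $n\ge n_0$, and let $D$ and $g$ be given by the lemma. We show that $f$ and $g$ differ in at most $k$ nonzero points.

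Suppose that they differ in $k+1$ nonzero points, and let $V$ be the span of these points. By Lemma~\ref{lem:random}(b), whose error probability here is at most $2p^r\gamma(D)\le1/2$, there is a subspace $U\supseteq V$ of dimension $\dim V+t\le r$ such that $f=g$ on $U\setminus V$.

Next, let $A:U\to\F^n$ be a uniform linear map. Apply Lemma~\ref{lem:random} to the zero subspace and the images of a basis of $U$. By part (a), $g\circ A=g|_U$ with probability at least $p^{-Dp^r}$. By part (b), except with probability at most $2p^r\gamma(D)=\frac12p^{-Dp^r}$, the map $A$ is injective and $f\circ A=g\circ A$ outside the origin. So for some $A$, the function $f\circ A$ is a member of $\cP$ that agrees with $g|_U$ outside the origin.

The two members $f|_U$ and $f\circ A$ differ only inside $V$, which has density $p^{-t}<\delta$ in $U$. They differ in at least $k+1$ points, and this contradicts separation. Hence $\cP\subseteq\cN(\max\{D_0,(p-1)n_0\},k+1)$, which proves Theorem~\ref{thm:structure}. \qed

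\section{Concluding remarks}\label{sec:conclusion}

We have determined the hereditary properties of Boolean functions on $\F_2^n$ that are distribution-free testable with a constant number of queries. We have done the same for thin hereditary properties over all prime fields. The constant in the bound $O(1/\eps)$ is not explicit, since Theorem~\ref{thm:bdr} gives no bound on $t$ in Lemma~\ref{lem:finite}. We also do not know whether the lower bound is ever attained.

\begin{prob}
Can $\Omega(\sqrt n)$ be replaced by $n^{1-o(1)}$ in Theorem~\ref{thm:main}?
\end{prob}

Over larger alphabets, the conclusion of Theorem~\ref{thm:general} can fail for properties that are not thin. Consider the functions $\F_2^n\to\{0,1,2\}$ for which the indicator of the value $0$ has degree at most one. This property is testable by self-correction, but it is not almost polynomial.

Likewise, Corollary~\ref{cor:onesided} does not extend to two-sided testers. Consider the Boolean functions that vanish at the origin and have density at least $1/2$. A function that vanishes at the origin and has density at least $1/2-\eps/4$ can be repaired by changing its lightest zeros outside the origin, which have total mass at most $\eps/2$. So this property can be tested by reading $f(0)$ and estimating the density.

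\begin{prob}
Which hereditary properties that are not thin are distribution-free testable with a constant number of queries, for general $p$ and $\Sigma$? Which linear-invariant properties that are not hereditary have such a tester with two-sided error?
\end{prob}

\end{document}
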